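# Semiclassical force on bubble walls of arbitrary shape and motion

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the transport equation, complete to first order in $\hbar$, for collisionless fermions whose complex mass is an arbitrary smooth function of space and time. No symmetry of the wall and no conserved spin are assumed. The distribution function is a $2\times2$ spin matrix, and its energy, velocity and CP-violating force are found in closed form. They are regular in the symmetric phase and at grazing incidence. For modes whose energy stays away from zero, we prove that over finite times the equation reproduces the exact Wigner function up to $O(\hbar^2)$, and the axial current of an initially unpolarised plasma up to $O(\hbar^3)$. The known planar force is recovered. The spin conservation on which it rests holds for only one other geometry, the Lorentz invariant bubble, whose force we give. Mixing fermions feel an additional CP-violating force, which has a spin independent part and vanishes on stationary planar walls. We compute it for charginos.

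## 1 Introduction

In electroweak baryogenesis [1], CP violation reaches the plasma through the interaction of fermions with bubble walls. For walls much thicker than a thermal wavelength, this interaction acts as a spin dependent force of order $\hbar$, first found by WKB methods [2]. Kainulainen, Prokopec, Schmidt and Weinstock derived it from the Kadanoff-Baym equation, in 1+1 dimensions [3] and then for a stationary planar wall in 3+1 dimensions [4]. Later work added collisions [5], flavour coherence [6], large wall velocities [7] and thermal self-energies [8,9].

All these treatments, including the recent one of Endo, Mura and Tsuji [9], assume a stationary planar wall. The reason is that the derivation splits the Wigner function into two sectors labelled by a conserved spin. Homogeneous time dependent backgrounds allow a similar splitting [10]. Curved, accelerating or colliding walls in general do not.

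Less is known without such symmetries. For general scalar and pseudoscalar fields, the classical Vlasov and spin precession equations were found in [11], but the semiclassical force is of the next order. That order has been treated for a real varying mass [12] and for a constant mass in electromagnetic fields [13]. Neither case has a CP-violating phase.

Here we derive the force for any smooth $m(t,\vec x)$ and any polarisation, and we bound the error. The calculation is short for two reasons. A Dirac fermion with a complex mass can be viewed as a Weyl fermion in five space dimensions. Also, after the Hamiltonian is squared, the second order part of the Wigner function is no longer needed.

We draw on several known ideas. Kinetic equations for degenerate bands with Berry curvature are familiar in condensed matter physics [14], and higher dimensional Weyl fermions have been studied in connection with anomalies [15]. Our error estimate uses the invariant projector of space-adiabatic theory [16], in the spirit of [17]. The new results are:

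- the explicit equation (21)–(22), with the accuracy (24) and (28);
- the classification of spin conserving walls, and the force (37) on a Lorentz invariant bubble;
- the force (42)–(43) on mixing fermions.

Section 2 contains the derivation and the error bound. Section 3 treats currents and sources. In section 4 we recover the result of [4] and determine how far its spin decomposition extends. Section 5 deals with mixing fermions and charginos, and we conclude in section 6.

## 2 Derivation of the matrix kinetic equation

We take

$$
{\cal L}=\bar\psi\gamma^\mu(i\hbar\partial_\mu-A_\mu)\psi-\bar\psi_Lm\psi_R-\bar\psi_Rm^*\psi_L,\qquad m=m_R+im_I=|m|e^{i\theta}. \tag{1}
$$

The vector field, in the gauge $A_0=0$, requires no extra work. We assume that $m$ and $\vec A$ are smooth and bounded, with bounded derivatives, for $0\le t\le t_*$. Powers of $\hbar$ count gradients.

In the chiral representation, $\gamma^5={\rm diag}(-1,1)$, the Hamiltonian has the symbol

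$$
H=p_a\Gamma_a,\qquad p_a=(\vec k-\vec A,\,m_R,\,m_I),\qquad \Gamma_a=(\gamma^0\vec\gamma,\,\gamma^0,\,i\gamma^0\gamma^5). \tag{2}
$$

Indices $a,b,c$ run from 1 to 5, and $i,j,l$ from 1 to 3. The matrices obey $\Gamma_a\Gamma_b=\delta_{ab}+i\Sigma_{ab}$, with $\Sigma_{ab}$ hermitian and antisymmetric in $a,b$.

Let $W(t,\vec x,\vec k)$ be the Wigner transform of the equal time density matrix $\langle\psi^\dagger(t,\vec y')\psi(t,\vec y)\rangle$. The collisionless Kadanoff-Baym equation, integrated over $k_0$, is

$$
{\cal K}W\equiv\partial_tW+\frac i\hbar(H\star W-W\star H)=0. \tag{3}
$$

Here $f\star g=fg+\frac{i\hbar}2\{f,g\}+\dots$ is the Moyal product, with $\{f,g\}=\partial_if\,\partial_{k_i}g-\partial_{k_i}f\,\partial_ig$. The operator $\cal K$ obeys the Leibniz rule for $\star$. We also write $f\circ g=\frac12(fg+gf)$, and a dot denotes $\partial_t$.

Since (3) is linear, we may subtract the Dirac sea and consider particles alone. By charge conjugation, antiparticles obey the same equations with $\vec A\to-\vec A$.

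Define

$$
F_{ab}=\{p_a,p_b\},\qquad E_a=\dot p_a,\qquad D_a=\{\,\cdot\,,p_a\}. \tag{4}
$$

The fields $F_{ab}$ and $E_a$ depend only on $(t,\vec x)$. They derive from the potential $(\vec A,-m_R,-m_I)$, with $\partial_4=\partial_5=0$, and so satisfy the Bianchi identities. As $H$ is linear in $\vec k$, we have exactly

$$
H\star H=\omega^2-\hbar B,\qquad \omega=\sqrt{p_ap_a},\qquad B=\tfrac12F_{ab}\Sigma_{ab}. \tag{5}
$$

For $\omega>0$ put $n_a=p_a/\omega$, $C_a=F_{ab}n_b$ and

$$
P=\tfrac12(1+H/\omega),\quad Q=1-P,\quad \tau_a=\Gamma_a-n_aH/\omega,\quad S_{ab}=P\Sigma_{ab}P,\quad \beta=PBP. \tag{6}
$$

The projector $P$ selects the two positive energy states, and $\tau_aP=Q\tau_a$. The matrices $S_{ab}$ and $\beta$ are traceless. For any scalar first order derivative $\delta$, the Clifford algebra gives

$$
\delta P=\frac{\tau_a\,\delta p_a}{2\omega},\qquad \tau_a\tau_bP=(\delta_{ab}-n_an_b)P+iS_{ab},\qquad PBQ=iC_aP\tau_a, \tag{7}
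$$

and therefore

$$
P(\delta\beta)P=\tfrac12S_{ab}\,\delta F_{ab}-\frac1\omega S_{ab}C_a\,\delta p_b. \tag{8}
$$

The derivative along classical trajectories is $d_t=\partial_t+n_aD_a$. It satisfies $d_tp_a=E_a+C_a$ and $d_t\omega=\dot\omega$.

For a $2\times2$ matrix $\rho=P\rho P$ we write $\nabla_t\rho=P(\partial_t\rho)P$ and $\nabla_a\rho=P(D_a\rho)P$, and likewise for other derivatives. The remaining blocks of $\delta\rho$ are $\delta P\,\rho+\rho\,\delta P$. In an orthonormal basis $u$ of positive energy spinors, $\nabla\rho$ becomes $\partial\rho+[u^\dagger\partial u,\rho]$.

We first show that (3) has particle solutions to every order in $\hbar$. We use the following result [16], applied to the symbol $k_0-H$. Wherever an eigenvalue of a smooth hermitian symbol $H$ is isolated and has constant multiplicity, its projector $P$ extends to a unique formal series with smooth hermitian coefficients such that

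$$
\Pi=P+\hbar\Pi_1+\dots,\qquad \Pi\star\Pi=\Pi,\qquad {\cal K}\Pi=0. \tag{9}
$$

Particle states are series with $W=\Pi\star W\star\Pi$. By subtracting leading terms, each can be written uniquely as $\Pi\star(\sum_r\hbar^r\sigma_r)\star\Pi$ with $\sigma_r=P\sigma_rP$. From (7) and (9),

$$
{\cal K}(\Pi\star\sigma\star\Pi)={\cal T}\sigma+O(\hbar),\qquad {\cal T}\sigma=P(d_t\sigma)P-\frac i{2\omega}[\beta,\sigma]. \tag{10}
$$

Suppose $\sigma_0,\dots,\sigma_{r-1}$ solve (3) up to a residual $\hbar^rR_r+\dots$. The residual is unchanged by $\Pi\star\,\cdot\,\star\Pi$, so $R_r=PR_rP$. It is therefore removed by solving ${\cal T}\sigma_r=-R_r$, a linear ordinary differential equation along each trajectory. Thus any initial values of the $\sigma_r$ determine a unique formal solution, supported on the trajectories that start in their support.

We now find the equation obeyed by the first two orders. Write

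$$
W=g+\hbar(X+X^\dagger+Z)+O(\hbar^2),\qquad g=PWP,\quad X=QXP,\quad Z=QZQ. \tag{11}
$$

Let $\rho=g+O(\hbar)$, with the correction to be fixed below. The $QP$ block of (3) at order $\hbar^0$ determines $X$. The $QQ$ block of $W=\Pi\star W$ gives $Z=\frac i2Q\{P,\rho\}Q$. The results are

$$
X=-\frac i{4\omega}\tau_a\Big(\nabla_a\rho+\frac{E_a}\omega\rho\Big),\qquad Z=\frac i{8\omega^2}F_{ab}\,\tau_a\rho\,\tau_b. \tag{12}
$$

Next we expand $\frac12(H\star{\cal K}W+{\cal K}W\star H)=0$ with the help of (5):

$$
H\circ\partial_tW+p_aD_aW-\frac i2[B,W]+\frac\hbar2\,\partial_iB\circ\partial_{k_i}W-\frac{i\hbar}4[\Gamma_a,D_a\partial_tW]=O(\hbar^2). \tag{13}
$$

This contains no factor $1/\hbar$, so (11) is sufficient. We evaluate its $PP$ block term by term.

The matrix $Z$ does not contribute. Since $P(d_tX)P=-(d_tP)X$, the first two terms contain $-\frac\hbar2(E_a+C_a)(\tau_aX+X^\dagger\tau_a)$. By (7), the third term cancels the part with $C_a$. Inserting (12), we find that the first three terms give

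$$
\omega\,{\cal T}g+\frac\hbar{4\omega}S_{ab}E_b\circ\nabla_a\rho. \tag{14}
$$

In the fourth term, the off-diagonal blocks of $\partial_{k_i}\rho$ produce $-\frac\hbar{4\omega}n_b\,\partial_cF_{ab}\,S_{ac}\circ\rho$. The Bianchi identity gives $S_{ac}\partial_cF_{ab}=\frac12S_{ac}\partial_bF_{ac}$, so this term equals

$$
\frac\hbar4\,\partial_iF_{ab}\,S_{ab}\circ\nabla_{k_i}\rho-\frac\hbar{8\omega}\,n_i\partial_iF_{ab}\,S_{ab}\circ\rho. \tag{15}
$$

The fifth term involves only $Q(D_a\partial_t\rho)P=\tau_bU_{ab}/2\omega$ and its adjoint. Differentiating $\rho=P\rho P$ twice, and using $D_a\omega=-C_a$, we obtain

$$
U_{ab}=-F_{ab}\nabla_t\rho+E_b\nabla_a\rho+\Big(\partial_aE_b+\frac{C_aE_b+F_{ab}\dot\omega}\omega\Big)\rho. \tag{16}
$$

By (7) the fifth term is $\hbar S_{ab}\circ U_{ab}/4\omega$. With $S_{ab}\partial_aE_b=-\frac12S_{ab}\dot F_{ab}$, it becomes

$$
\frac\hbar{4\omega}\Big[-2\beta\circ\nabla_t\rho+S_{ab}E_b\circ\nabla_a\rho+\Big(\frac{S_{ab}C_aE_b+2\dot\omega\beta}\omega-\frac12S_{ab}\dot F_{ab}\Big)\circ\rho\Big]. \tag{17}
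$$

By (8), the terms of (15) and (17) in which $\rho$ is not differentiated add up to $-\hbar\omega\,{\cal T}(\beta/4\omega^2)\circ\rho$. Because ${\cal T}\rho=O(\hbar)$, they cancel against (14) if we define the distribution function by

$$
g=\rho+\frac\hbar{4\omega^2}\,\beta\circ\rho. \tag{18}
$$

Finally, $\beta^2\propto P$ for a traceless $2\times2$ matrix, so $\beta\circ[\beta,\rho]=0$. The leading order equation then lets us replace $-\beta\circ\nabla_t\rho$ by $n_a\beta\circ\nabla_a\rho$. Dividing by $\omega$, we arrive at

$$
\nabla_t\rho+\Big(\frac{p_a}\varepsilon+\frac\hbar{2\omega^2}S_{ab}E_b\Big)\circ\nabla_a\rho+\frac\hbar{4\omega}\,\partial_iF_{ab}\,S_{ab}\circ\nabla_{k_i}\rho+\frac i\hbar[\varepsilon,\rho]=O(\hbar^2). \tag{19}
$$

Here $\varepsilon=\omega-\hbar\beta/2\omega$, and $1/\varepsilon$ is its inverse on the range of $P$, expanded to first order. For $m\equiv0$ and helicity $h$ one has $S_{ij}=h\epsilon_{ijl}n_l$, and (19) reduces to chiral kinetic theory [18].

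For a bubble wall we set $\vec A=0$. For a complex vector $\vec w$, define

$$
\beta[\vec w]=P\begin{pmatrix}0&-i\vec\sigma\cdot\vec w\\ i\vec\sigma\cdot\vec w^{\,*}&0\end{pmatrix}P=-({\rm Re}\,w_i)S_{i4}-({\rm Im}\,w_i)S_{i5}, \tag{20}
$$

so that $\beta=\beta[\vec\partial m]$. Also let $\chi=P\gamma^5P=S_{45}$, and let $\hat x_i$ be the Cartesian unit vectors. Since $D_4=-\partial_im_R\,\partial_{k_i}$ and $D_5=-\partial_im_I\,\partial_{k_i}$, equation (19) takes the Liouville form

$$
\nabla_t\rho+v_i\circ\nabla_{x_i}\rho+{\cal F}_i\circ\nabla_{k_i}\rho+\frac i\hbar[\varepsilon,\rho]=0. \tag{21}
$$

The energy, the group velocity and the *semiclassical force* are

$$
\begin{aligned}
\varepsilon&=\omega-\frac\hbar{2\omega}\,\beta[\vec\partial m],\qquad\qquad v_i=\frac{k_i}\varepsilon-\frac\hbar{2\omega^2}\,\beta[\dot m\,\hat x_i],\\
{\cal F}_i&=-\frac{\partial_i|m|^2}{2\varepsilon}+\frac\hbar{2\omega}\,\beta[\partial_i\vec\partial m]-\frac{\hbar\,\chi}{2\omega^2}\,{\rm Im}(\partial_im^*\,\dot m).
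\end{aligned} \tag{22}
$$

This is our main result. The only denominators are powers of $\omega$. The planar force of [4] also contains $(k_z^2+|m|^2)^{-1/2}$, which enters through the choice of spin basis.

It remains to compare with exact solutions. Let $\rho=\rho_0+\hbar\rho_1$ solve (19) order by order, with smooth, compactly supported initial data. Assume that $\omega\ge\omega_{\min}>0$ up to time $t_*$ on all trajectories that start in the support. For $\vec A=0$ this only needs to be checked initially if $\partial_t|m|^2\ge0$, as for growing bubbles with monotonic profiles, because $d_t\omega=\partial_t|m|^2/2\omega$. Denote by $W[\rho]$ the matrix defined by (11), (12) and (18).

We use the norm $\|W\|=(2\pi\hbar)^3\,{\rm Tr}|\hat W|$, where $\hat W$ is the operator with Weyl symbol $W$. It controls all local currents, since $\int d^3x\,|\int d^3k\,{\rm tr}\,\Gamma W|\le\|W\|$ for every unitary matrix $\Gamma$. We need two standard facts [19]:

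- For $\hbar\le1$, $\|W\|$ is bounded by a constant times the sum of the $L^1$ norms of finitely many derivatives of $W$.
- For smooth, compactly supported $W$, the remainders in the Moyal expansions of $H\star W$ and $W\star H$ have their nominal order in $\hbar$ in every Schwartz seminorm.

Take a formal solution with the given initial $\rho_0$ and $\rho_1$, and let $W^{(N)}$ be its truncation after order $\hbar^N$. The two facts give $\|{\cal K}W^{(N)}\|\le c_N\hbar^N$. The exact evolution is a unitary conjugation and preserves the norm. Duhamel's formula therefore gives, for any exact solution $W$,

$$
\|W(t)-W^{(N)}(t)\|\le\|W(0)-W^{(N)}(0)\|+c_N\hbar^Nt. \tag{23}
$$

The first two orders of the formal solution obey (19), whose order by order solution is unique. Hence $\|W^{(2)}-W[\rho]\|=O(\hbar^2)$, and *every exact solution satisfies*

$$
\|W(t)-W[\rho(t)]\|\le\|W(0)-W[\rho(0)]\|+c\,\hbar^2,\qquad 0\le t\le t_*. \tag{24}
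$$

The constant depends on $t_*$, $\omega_{\min}$, the data and the bounds on the background. No lower bound on $|m|$, or on the momentum normal to the wall, is needed.

## 3 Currents and CP-violating sources

From now on $\vec A=0$. Equation (12) gives ${\rm tr}Z={\rm tr}(\beta\rho)/4\omega^2$. To first order, the phase space densities of particle number and energy are then

$$
{\rm tr}\,W={\rm tr}\Big(\frac\omega\varepsilon\rho\Big),\qquad {\rm tr}\,HW=\omega\,{\rm tr}\rho. \tag{25}
$$

These relations extend the spectral solution of [4] to general backgrounds. Let $\cal G$ be the two-time Wigner function, with $W=\int dk_0\,{\cal G}/2\pi$. It obeys $(k_0-H)\star{\cal G}=0$, where $\star$ now also acts on $(t,k_0)$. Take the real part of the trace of this equation, before and after multiplying it by $(k_0+H)\star$. Up to $O(\hbar^2)$ one finds the algebraic constraints

$$
{\rm tr}\,(k_0-H){\cal G}=0,\qquad {\rm tr}\,(k_0^2-\omega^2+\hbar B){\cal G}=0.
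$$

At leading order ${\cal G}=2\pi\delta(k_0-\omega)\rho$. The second constraint then fixes ${\rm tr}\,{\cal G}$ up to multiples of $\delta(k_0\mp\omega)$. The first constraint and (25) fix these multiples. As a series in $\hbar$,

$$
{\rm tr}\,{\cal G}=2\pi\,{\rm tr}\Big[\delta(k_0-\varepsilon)\frac\omega\varepsilon\rho\Big]+O(\hbar^2). \tag{26}
$$

The two mass shells are thus the eigenvalues of $\varepsilon$.

Baryogenesis depends on the axial current, which involves $\gamma^0\gamma^\mu\gamma^5=(\gamma^5,\vec\sigma)$. Note that $\gamma^5=\Sigma_{45}$ and $\sigma_i=\frac12\epsilon_{ijl}\Sigma_{jl}$. For a weakly polarised plasma, $\rho=fP+\hbar\rho_1$, the block diagonal corrections in $W[\rho]$ add up to $\hbar f\,H\circ B/4\omega^3$. Adding $\hbar(X+X^\dagger)$ gives

$$
\begin{aligned}
{\rm tr}\,\gamma^5W&=\hbar\Big[{\rm tr}\,\gamma^5\rho_1-\frac{|m|^2\dot\theta}{\omega^3}f+\frac{|m|^2}{\omega^2}\,\vec\partial\theta\cdot\partial_{\vec k}f\Big],\\
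{\rm tr}\,\vec\sigma\,W&=\hbar\Big[{\rm tr}\,\vec\sigma\rho_1+\frac{|m|^2\vec\partial\theta}{\omega^3}f-\frac{\vec k\times\vec\partial f}{\omega^2}\Big].
\end{aligned} \tag{27}
$$

These expressions are more accurate than (24) suggests. Consider the map

$$
{\cal J}W(\hbar)=\Gamma_2\Gamma_5\,W(-\hbar)^*\,\Gamma_5\Gamma_2
$$

on formal series, where $*$ conjugates each entry. It leaves $i\hbar$ unchanged, and so preserves Moyal products. Only $\Gamma_2$ and $\Gamma_5$ are imaginary, so it fixes every $\Gamma_a$ and reverses every $\Sigma_{ab}$. Hence it commutes with $\cal K$, and it fixes $\Pi$ by the uniqueness in (9).

Take the unpolarised initial state $\Pi\star f\star\Pi$, with a real scalar $f$. It has $\rho(0)=fP$, and where $m$ is constant it describes an ordinary unpolarised gas. This state is invariant under $\cal J$, so by uniqueness the formal solution is invariant at all times. Expand it in the hermitian basis $1,\Gamma_a,\Sigma_{ab}$, with real coefficients. The coefficients of $1$ and $\Gamma_a$ are then even in $\hbar$, and those of $\Sigma_{ab}$ are odd. (A related observation is Blount's, that the second order effective Hamiltonian of a Dirac electron is spin independent [20].)

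In particular, the axial current has no term of order $\hbar^2$. Now use (23) with $N=3$. *If the exact initial state agrees with the unpolarised one up to $O(\hbar^3)$ in norm, then*

$$
\int d^3x\,\Big|\int d^3k\,\big({\rm tr}\,\gamma^0\gamma^\mu\gamma^5W-{\cal A}^\mu\big)\Big|\le c\,\hbar^3,\qquad 0\le t\le t_*, \tag{28}
$$

where ${\cal A}^\mu$ stands for the right hand sides of (27).

For applications the helicity basis is convenient. Let $\zeta_\pm$ be helicity two-spinors and $\omega_+=\omega+|\vec k|$. Choose their phases so that $\vec e\equiv\zeta_+^\dagger\vec\sigma\zeta_-=\hat e_1-i\hat e_2$, with $(\hat e_1,\hat e_2,\hat k)$ a right handed frame. The spinors

$$
u_+=\frac1{\sqrt{2\omega\omega_+}}\begin{pmatrix}m\,\zeta_+\\ \omega_+\zeta_+\end{pmatrix},\qquad u_-=\frac1{\sqrt{2\omega\omega_+}}\begin{pmatrix}\omega_+\zeta_-\\ m^*\zeta_-\end{pmatrix} \tag{29}
$$

span the range of $P$. In this basis $\chi={\rm diag}(1,-1)\,|\vec k|/\omega$, and

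$$
\beta[\vec w]_{hh}=\frac h\omega\,{\rm Im}(m^*\hat k\cdot\vec w),\qquad \beta[\vec w]_{+-}=\frac i{2\omega}\,\vec e\cdot\Big(\omega_+\vec w^{\,*}-\frac{m^{*2}}{\omega_+}\vec w\Big). \tag{30}
$$

The diagonal elements of the force are

$$
({\cal F}_i)_{hh}=-\frac{\partial_i|m|^2}{2\varepsilon_{hh}}+\frac{\hbar h}{4\omega^2}\Big[\hat k_j\,\partial_i(|m|^2\partial_j\theta)+\hat k_j\,\partial_j(|m|^2\partial_i\theta)-\frac{|\vec k|}\omega\big(\dot\theta\,\partial_i|m|^2-\partial_i\theta\,\partial_t|m|^2\big)\Big]. \tag{31}
$$

On a curved wall, the first two terms in the bracket have components along the wall. The last term appears only when $|m|$ and $\theta$ vary independently.

To isolate the source, work in the rest frame of a uniform plasma. Put $\rho=f_0(\varepsilon)+\delta\rho$, where $f_0$ is the Fermi-Dirac function, so that $f_0(\varepsilon)=f_0(\omega)-\hbar f_0'\beta/2\omega$. Insert $f_0(\varepsilon)$ in (19) and use (8). The terms with $S_{ab}C_aE_b$ cancel, and so do those with $\partial_iF_{ab}$. Thus $\delta\rho$ obeys (21) with the right hand side

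$$
{\cal S}=-f_0'(\omega)\,\dot\omega+\frac\hbar2\,\beta\Big[\partial_t\Big(\frac{f_0'(\omega)}\omega\,\vec\partial m\Big)\Big]. \tag{32}
$$

The source vanishes for every static background. For a spherical wall $m(|\vec x|-R(t))$ with any $R(t)$, it equals the source of the tangent plane with the same profile and the instantaneous velocity $\dot R$. It contains no explicit curvature or acceleration term.

## 4 Walls with a conserved spin

Consider a wall $m=m(\varphi(t,\vec x))$ with spacelike normal $\xi_\mu=\partial_\mu\varphi$. We write $\vec\xi=\vec\partial\varphi$ and $k^\mu=(\omega,\vec k)$, use the signature $(+---)$, and denote $d/d\varphi$ by a prime.

The spin four-vector is $\hat a^\mu=\omega P\gamma^0\gamma^\mu\gamma^5P$. From (29), $\hat a^\mu_{hh}=h(|\vec k|,\omega\hat k)$ and $\hat a^\mu_{+-}=(0,m^*\vec e\,)$. Together with (30), this gives

$$
\begin{gathered}
k_\mu\hat a^\mu=0,\qquad \hat a^\mu\circ\hat a^\nu=(k^\mu k^\nu-|m|^2\eta^{\mu\nu})P,\\
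\omega|m|^2\beta[\vec w]={\rm Re}(m^*\vec w)\cdot(\vec k\times\hat{\vec a})+{\rm Im}(m^*\vec w)\cdot(\omega\hat{\vec a}-\vec k\,\hat a^0).
\end{gathered} \tag{33}
$$

The projectors on spin $s=\pm1$ along the normal are therefore

$$
P_s=\tfrac12\big(P+s\,\xi\cdot\hat a/\kappa\big),\qquad \kappa^2=(k\cdot\xi)^2-|m|^2\xi^2.
$$

They are defined wherever $\kappa>0$. For $\varphi=z$ they give the spin states of [4].

To see when they are conserved, note that (7) and (10) imply, for any matrix $Y(t,\vec x)$,

$$
{\cal T}(\omega PYP)=P\Big(\omega\,d_tY+\dot H\circ Y-\frac i2[B,Y]\Big)P.
$$

Take $Y=\xi_0\gamma^5+\vec\xi\cdot\vec\sigma$. Both $\dot H\circ Y$ and $\frac i2[B,Y]$ then equal $\xi_0\,\vec\xi\cdot\vec\sigma\,(m_R'\Gamma_4+m_I'\Gamma_5)$, so they cancel. What remains is

$$
{\cal T}(\xi\cdot\hat a)=\frac1\omega\,k^\mu\Phi_{\mu\nu}\hat a^\nu,\qquad \Phi_{\mu\nu}=\partial_\mu\partial_\nu\varphi. \tag{34}
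$$

We have ${\cal T}P_s=0$ exactly when (34) is a multiple of $\xi\cdot\hat a$. For $m\ne0$ the only linear relation among the $\hat a^\mu$ is $k\cdot\hat a=0$. The condition is thus $(\Phi k)\wedge k\wedge\xi=0$ for all on-shell $k$. It is a homogeneous polynomial condition, so it then holds for all $k$.

Replacing $k$ by $k+\xi$ shows that $\Phi\xi\parallel\xi$. Since $\Phi$ is symmetric, it preserves $\xi^\perp$. Every vector there is an eigenvector, so $\Phi$ is a multiple of the identity on $\xi^\perp$. These two properties say that the level sets of $\varphi$ are parallel and totally umbilic. A totally umbilic timelike hypersurface of Minkowski space is locally a plane or a hyperboloid [21]. Conversely, (34) vanishes when $\varphi$ is linear and when $\varphi=\frac12(\vec x^{\,2}-t^2)$.

Hence, *where $m\ne0$, the normal spin is conserved for all momenta if and only if the wall is locally a uniformly moving plane or a Lorentz invariant bubble.* In particular, it is not conserved on a sphere expanding at constant speed, or on an accelerating plane.

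In the two special cases, let $\rho=fP+O(\hbar)$ and $f_s={\rm tr}P_s\rho$. Tracing (21) with $P_s$ gives

$$
\partial_tf_s+\vec v_s\cdot\partial_{\vec x}f_s+\vec{\cal F}_s\cdot\partial_{\vec k}f_s=0,
$$

where $\vec v_s={\rm tr}P_s\vec v$ and $\vec{\cal F}_s={\rm tr}P_s\vec{\cal F}$. The traces follow from (33):

$$
{\rm tr}\,P_s\beta[\vec w]=\frac s{\omega\kappa}\Big[{\rm Re}(m^*\vec w)\cdot(\vec k\times\vec\xi\,)+{\rm Im}(m^*\vec w)\cdot(\omega\vec\xi+\xi_0\vec k)\Big]. \tag{35}
$$

For $\varphi=z$ we have $\kappa=\tilde\omega\equiv(k_z^2+|m|^2)^{1/2}$, and

$$
\varepsilon_s=\omega-\frac{\hbar s|m|^2\theta'}{2\omega\tilde\omega},\qquad \vec v_s=\frac{\vec k}{\varepsilon_s},\qquad {\cal F}_{sz}=-\frac{(|m|^2)'}{2\varepsilon_s}+\frac{\hbar s(|m|^2\theta')'}{2\omega\tilde\omega}. \tag{36}
$$

This is the result of [4]. The opposite sign given there for antiparticles arises because $s$ labels the negative frequency solution, whose spin is opposite to that of the antiparticle. Here $f_s$ may depend on $t$ and $\vec x_\|$ in any way, whereas [4] allows only the combination $t-\vec v_\|\cdot\vec x_\|$.

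The agreement extends to strong polarisation, $\rho_0=\sum_sf_sP_s$. The trace of (21) then contains one more term,

$$
\frac\hbar{4\omega}(f_+-f_-)\,{\rm tr}\big(\beta[m''\hat z]\,\nabla_{k_z}P_+\big)=-\hbar(f_+-f_-)\,d_t\lambda,\qquad \lambda=\frac{|m|^2\theta'\,\vec k_\|^{\,2}}{4\omega^2\tilde\omega^3}.
$$

To evaluate it we differentiated (35) and used $\nabla_{k_z}\beta[m''\hat z]=-k_z\beta[m''\hat z]/\omega^2$, which follows as in (8). The term is absorbed by setting ${\rm tr}P_s\rho=f_s+\hbar\lambda(f_+-f_-)$. Equation (25) then becomes ${\rm tr}\,W=\sum_sf_s(1+\hbar s|m|^2\theta'/2\tilde\omega^3)$. This reproduces the normalisation factor $1/Z_{s+}$ of [4].

For the Lorentz invariant bubble [22], $\varphi=\frac12(\vec x^{\,2}-t^2)$, introduce

$$
\vec K=\omega\vec x-t\vec k,\qquad \vec L=\vec x\times\vec k,\qquad \vec G=|m|^2\theta'\vec K-\tfrac12(|m|^2)'\vec L.
$$

Then $\kappa^2=\vec K^2-\vec L^2$, and (22) and (35) give

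$$
\begin{aligned}
\varepsilon_s&=\omega-\frac{\hbar s\,\vec x\cdot\vec G}{2\omega^2\kappa},\qquad\qquad \vec v_s=\frac{\vec k}{\varepsilon_s}+\frac{\hbar s\,t\,\vec G}{2\omega^3\kappa},\\
\vec{\cal F}_s&=-\frac{(|m|^2)'}{2\varepsilon_s}\,\vec x+\frac{\hbar s}{2\omega^2\kappa}\Big[(|m|^2\theta')'(\vec x\cdot\vec K)\,\vec x+\vec G\Big].
\end{aligned} \tag{37}
$$

No expansion in the ratio of wall thickness to bubble radius has been made.

As a check, (37) changes $\vec L$ at the rate $-\hbar s(|m|^2)'\vec K\times\vec L/4\omega^3\kappa$. The spin is $\frac\hbar2{\rm tr}P_s\vec\sigma=\hbar s(\vec K+\vec L\times\vec k/\omega)/2\kappa$. Since $d_t(\vec k/\omega)=-(|m|^2)'\vec K/2\omega^3$, the spin changes at the opposite rate, and total angular momentum is conserved.

## 5 Mixing fermions and charginos

Now replace $m$ in (1) by a square flavour matrix $M(t,\vec x)$. Let $|m|^2$ be an eigenvalue of $MM^\dagger$ that remains simple along the trajectories considered. Then $\omega=(\vec k^{\,2}+|m|^2)^{1/2}>0$ is an isolated double eigenvalue of $H$. Let $P$ be its projector, and put

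$$
\Delta=H-\omega,\qquad \Theta=\{\Delta,P\},\qquad \varepsilon_1=\tfrac i2P\Theta P.
$$

Differentiating $P\Delta=0$ gives $P\,\partial\Delta=-\partial P\,\Delta$. It follows that $P(\partial\Delta)P=0$, that $P\Theta Q=0$, and that $\varepsilon_1$ is hermitian. The matrix $\varepsilon_1$ is the usual first order energy shift of a multicomponent wave [23].

Equation (10) now holds with ${\cal T}\sigma=P(d_t\sigma)P+i[\varepsilon_1,\sigma]$. The construction of formal solutions and the estimate (23) carry over unchanged. The equation we derive below therefore again has an $O(\hbar^2)$ error.

We restrict ourselves to weak polarisation, the case relevant to baryogenesis. Let $f$ be a scalar with $d_tf=0$, and put $\delta=\{f,\,\cdot\,\}$. A solution with leading term $fP$ equals $\Pi\star f\star\Pi+\hbar\rho_1+O(\hbar^2)$, with $\rho_1=P\rho_1P$. Equivalently,

$$
W=\tfrac12(f\star\Pi+\Pi\star f)+\hbar(Y+\rho_1)+O(\hbar^2),\qquad Y=\tfrac i2[P,\delta P]. \tag{38}
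$$

We have ${\cal K}f=\delta\Delta+O(\hbar^2)$. The $PP$ block of (3) at order $\hbar$ is therefore ${\cal T}\rho_1+R+R^\dagger=0$, where

$$
R=P\Big[\tfrac12\,\delta\Delta\,\Pi_1+\tfrac i4\{\delta\Delta,P\}+\tfrac12d_tY-\tfrac12\{\Delta,Y\}\Big]P. \tag{39}
$$

The leading order of ${\cal K}\Pi=0$ gives $i\Delta\Pi_1P=Q(\frac12\Theta-d_tP)P$. Inside $P[\dots]P$, the first term of (39) is thus $\frac i4\delta P\,\Theta-\frac i2\delta P\,d_tP$. The third is $\frac i4[d_tP,\delta P]$. The fourth is $\frac i4\{\Delta,\delta P\}$, which combines with the second into $\frac i4\delta\Theta$ by the Jacobi identity. Since $P\Theta Q=0$, the terms containing $\Theta$ add up to $\frac12P(\delta\varepsilon_1)P$. We obtain

$$
{\cal T}\rho_1+P\{f,\varepsilon_1\}P+iP\big[d_tP,\{f,P\}\big]P=0. \tag{40}
$$

This has the structure known from [14,17], an energy shift and a Berry curvature.

For one flavour, (7) and (8) turn the last two terms of (40) into

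$$
\frac{n_a\beta-S_{ab}C_b}{2\omega^2}D_af+\frac{S_{ab}\,\partial_iF_{ab}}{4\omega}\,\partial_{k_i}f\qquad{\rm and}\qquad \frac{S_{ab}(E_b+C_b)}{2\omega^2}D_af. \tag{41}
$$

Their sum confirms (19) by a second route, which does not use the Bianchi identities.

For several flavours, choose locally smooth unit vectors with $Me_R=m\,e_L$ and $M^\dagger e_L=m^*e_R$. Define

$$
a^{L,R}_\mu=ie_{L,R}^\dagger\partial_\mu e_{L,R},\qquad \Omega^{L,R}_{\mu\nu}=\partial_\mu a^{L,R}_\nu-\partial_\nu a^{L,R}_\mu,\qquad {\cal D}_\mu m=(\partial_\mu-ia^L_\mu+ia^R_\mu)m.
$$

Then $P=VP_mV^\dagger$, where $V={\rm diag}(e_L,e_R)$ and $P_m$ is the one-flavour projector. Split the derivative of $V$ as

$$
\partial_\mu V=-iV\,{\rm diag}(a^L_\mu,a^R_\mu)+V^\perp_\mu,\qquad V^\dagger V^\perp_\mu=0.
$$

The first part is a chiral rephasing, and it makes every derivative in (41) covariant.

The second part drops out of $\varepsilon_1=\frac i2P\{H,P\}P$, because $\partial_{k_i}H$ and $\partial_{k_i}P$ commute with $VV^\dagger$. It also drops out of the projected derivatives of $\varepsilon_1$ and $\rho_1$. It survives only in the commutator in (40), through

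$$
i\big(V^{\perp\dagger}_\mu V^\perp_\nu-V^{\perp\dagger}_\nu V^\perp_\mu\big)={\rm diag}\big(\Omega^L_{\mu\nu},\Omega^R_{\mu\nu}\big).
$$

The space-time parts of $d_t$ and $\delta$ are $k^\mu\partial_\mu/\omega$ and $-\partial_{k_i}f\,\partial_i$. Hence *each nondegenerate, weakly polarised mass eigenstate obeys (21)–(22), with $\partial_\mu m\to{\cal D}_\mu m$, $\partial_i\vec\partial m\to{\cal D}_i\vec{\cal D}m$, and the additional force*

$$
{\cal F}^{\rm mix}_i=\hbar\,\big(\Omega^V_{i\mu}+\chi\,\Omega^A_{i\mu}\big)\frac{k^\mu}\omega,\qquad \Omega^{V,A}=\tfrac12(\Omega^R\pm\Omega^L). \tag{42}
$$

Here $\nabla$ in (21) is defined with the full projector $P$. The force (42) is a flavour analogue of the geometric Lorentz force of molecular physics [24].

Antiparticles have the mass matrix $M^T$, so that $e_L\to e_R^*$ and $e_R\to e_L^*$. This preserves $m$, ${\cal D}_\mu m$ and $\Omega^A$, and reverses $\Omega^V$. The spin independent part of (42) therefore pushes particles and antiparticles in opposite directions. The planar force cannot separate vector charge in this way [5].

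The new force vanishes for real $M$. It also vanishes whenever $M$ depends on a single function of space-time. This is why the diagonal connections can be removed by rephasing in planar treatments [5,9].

For charginos with real Higgs condensates $h_{1,2}$, take

$$
M=\begin{pmatrix}m_2&y_2\\ y_1&\mu\end{pmatrix},\qquad y_{1,2}=gh_{1,2}.
$$

A constant rephasing makes $m_2$ real and leaves $\mu m_2$ unchanged. With $\mu=\mu_R+i\mu_I$, the traceless parts of $MM^\dagger$ and $M^\dagger M$ have the Pauli components

$$
\begin{aligned}
\vec d_L&=\big(m_2y_1+\mu_Ry_2,\ \ \mu_Iy_2,\ \ \tfrac12(m_2^2-|\mu|^2+y_2^2-y_1^2)\big),\\
\vec d_R&=\big(m_2y_2+\mu_Ry_1,\ -\mu_Iy_1,\ \tfrac12(m_2^2-|\mu|^2+y_1^2-y_2^2)\big).
\end{aligned}
$$

Both have length $\Lambda/2$, where $\Lambda=m_+^2-m_-^2$. The curvature of the eigenstate $m_\pm$ in the $(y_1,y_2)$ plane is $\mp\,\vec d\cdot(\partial_{y_1}\vec d\times\partial_{y_2}\vec d\,)/2|\vec d\,|^3$.

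The vector $\vec d-y_1\partial_{y_1}\vec d-y_2\partial_{y_2}\vec d$ points along the third axis. The triple product is therefore $\frac12m_2\mu_I(m_2^2-|\mu|^2+y_1^2-y_2^2)$ for $L$, and the same with $y_1\leftrightarrow y_2$ for $R$. It follows that

$$
\Omega^V_{i\nu}+\chi\,\Omega^A_{i\nu}=\mp\frac{2g^2\,{\rm Im}(\mu m_2)}{\Lambda^3}\Big[|m_2|^2-|\mu|^2+\chi\,g^2(h_2^2-h_1^2)\Big]\big(\partial_ih_1\,\partial_\nu h_2-\partial_\nu h_1\,\partial_ih_2\big). \tag{43}
$$

This force has the same order in gradients, and in ${\rm Im}(\mu m_2)$, as the usual chargino force. It acts wherever the magnitude of the condensate and the ratio $h_2/h_1$ vary independently, as they may in wall collisions or while a profile relaxes.

## 6 Conclusions

We have derived the order $\hbar$ transport equation for fermions with an arbitrary smooth complex mass. It is the matrix Liouville equation (21)–(22), and it contains the planar result of [4] as a special case. Its error is $O(\hbar^2)$ in general, and $O(\hbar^3)$ for the axial current of a single, initially unpolarised flavour.

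The normal spin is conserved only on uniformly moving planes and Lorentz invariant bubbles. On other walls the spin coherences couple to the populations. For mixing fermions, leaving the stationary planar geometry also produces a force that acts directly on vector charge.

The error bounds hold for finite times, and for momenta in a bounded set on which $\omega$ stays positive. They do not cover the softest modes of the symmetric phase. For mixing fermions we have assumed nondegenerate masses and weak polarisation. We have not included collisions or thermal self-energies, which are known for planar walls [5,8,9]. These must be added to (21) before the baryon asymmetry from curved or colliding walls can be computed.

## References

[1] V. A. Kuzmin, V. A. Rubakov and M. E. Shaposhnikov, Phys. Lett. B 155 (1985) 36.

[2] M. Joyce, T. Prokopec and N. Turok, hep-ph/9408339 and hep-ph/9410282; J. M. Cline, M. Joyce and K. Kainulainen, JHEP 07 (2000) 018.

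[3] K. Kainulainen, T. Prokopec, M. G. Schmidt and S. Weinstock, hep-ph/0105295.

[4] K. Kainulainen, T. Prokopec, M. G. Schmidt and S. Weinstock, hep-ph/0202177.

[5] T. Prokopec, M. G. Schmidt and S. Weinstock, hep-ph/0312110 and hep-ph/0406140.

[6] T. Konstandin, T. Prokopec and M. G. Schmidt, hep-ph/0410135.

[7] J. M. Cline and K. Kainulainen, arXiv:2001.00568.

[8] K. Kainulainen, arXiv:2108.08336.

[9] M. Endo, Y. Mura and T. Tsuji, arXiv:2607.28321.

[10] M. Herranen, K. Kainulainen and P. M. Rahkila, arXiv:0807.1415.

[11] W. Florkowski, J. Hüfner, S. P. Klevansky and L. Neise, Annals Phys. 245 (1996) 445; P. Zhuang and U. Heinz, hep-ph/9510206.

[12] Z. Wang and P. Zhuang, arXiv:2101.00586.

[13] J.-H. Gao and Z.-T. Liang, arXiv:1902.06510; N. Weickgenannt et al., arXiv:1902.06513; K. Hattori, Y. Hidaka and D.-L. Yang, arXiv:1903.01653.

[14] D. Culcer, Y. Yao and Q. Niu, Phys. Rev. B 72 (2005) 085110; R. Shindou and K.-I. Imura, Nucl. Phys. B 720 (2005) 399; E. Bettelheim, arXiv:1703.08673.

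[15] V. Dwivedi and M. Stone, arXiv:1308.4576; Ö. F. Dayi and M. Elbistan, arXiv:1402.4727.

[16] C. Emmrich and A. Weinstein, Commun. Math. Phys. 176 (1996) 701; G. Panati, H. Spohn and S. Teufel, math-ph/0201055.

[17] H.-M. Stiepan and S. Teufel, Commun. Math. Phys. 320 (2013) 821.

[18] M. A. Stephanov and Y. Yin, arXiv:1207.0747; D. T. Son and N. Yamamoto, Phys. Rev. D 87 (2013) 085016.

[19] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), chapters 7 and 9.

[20] E. I. Blount, Phys. Rev. 128 (1962) 2454.

[21] B. O'Neill, *Semi-Riemannian Geometry* (Academic Press, 1983), chapter 4.

[22] S. Coleman, Phys. Rev. D 15 (1977) 2929.

[23] R. G. Littlejohn and W. G. Flynn, Phys. Rev. A 44 (1991) 5239.

[24] C. A. Mead and D. G. Truhlar, J. Chem. Phys. 70 (1979) 2284; M. V. Berry, Proc. R. Soc. Lond. A 392 (1984) 45.
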